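\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title[Strongly bounded groups and local structure]{Strongly bounded groups with prescribed local structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\low}{\operatorname{low}}

\begin{document}

\begin{abstract}
A group is strongly bounded if it cannot act isometrically on a metric space with an unbounded orbit. We show that this property is compatible with every nontrivial local condition that is inherited by subgroups, extensions and restricted direct powers. For instance, every amenable group embeds in a strongly bounded amenable group, and ZFC suffices to produce a strongly bounded locally finite $p$-group of cardinality $\aleph_1$. We also construct torsion-free locally nilpotent examples, and show that there are no infinite examples in which each element has nilpotent normal closure. Finally, we embed every solvable group in a solvable group with Serre's property FA. This settles a problem raised by de Cornulier on the cofinality of solvable groups.
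\end{abstract}

\maketitle

\section{Introduction}

An isometric action reveals little about a group unless some orbit is unbounded, and there are infinite groups which have no such action. Following de Cornulier \cite{dC}, we call a group \emph{strongly bounded} if the orbits are bounded whenever it acts by isometries on a metric space. No topology on the group is involved. A strongly bounded group has a fixed point whenever it acts isometrically on a complete CAT(0) space, so it has Serre's property FA for trees and property FH for Hilbert spaces. The first infinite examples are due to Shelah \cite{Sh1}. Others include the infinite symmetric groups \cite{B}, automorphism groups of doubly homogeneous chains \cite{DH}, and infinite powers of finite perfect groups \cite{dC}. Corson and Shelah \cite{CS} found examples in a wide range of cardinalities, among them $\aleph_1$, and groups of cardinality $\aleph_1$ with even stronger generation properties have since been built \cite{COV, PR}.

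These groups have complicated finitely generated subgroups. The ZFC examples in \cite{CS, COV, PR} come from small cancellation theory, and the amenable examples known to us all contain nontrivial finite perfect groups. The tamer groups of cardinality $\aleph_1$ in \cite[Theorem B]{CS} require a hypothesis beyond ZFC. In the other direction, an infinite solvable group is never strongly bounded \cite[Remark 2.10]{dC}, \cite{Kh}. So one asks which conditions on the finitely generated subgroups are compatible with strong boundedness. Our first theorem gives an answer for all the usual conditions that are stable under extensions.

By an \emph{extension class} we mean a class $\C$ of groups which contains a nontrivial group and is closed under isomorphism, subgroups, extensions and restricted direct powers. A group is \emph{locally $\C$} if its finitely generated subgroups lie in $\C$. Call a cardinal \emph{admissible} if it has uncountable cofinality and is not of the form $\mu^+$ with $\mu$ a limit of weakly inaccessible cardinals and $\cof(\mu)=\omega$. These are the cardinals treated in \cite{CS}. They include $\aleph_1$, and $\kappa^{++}$ for every infinite $\kappa$.

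\begin{bigtheorem}\label{local}
Let $\C$ be an extension class and $\lambda$ an admissible cardinal. Every locally $\C$ group $K$ with $|K|\leq\lambda$ is a subgroup of a strongly bounded locally $\C$ group of cardinality $\lambda$.
\end{bigtheorem}

\begin{corollary}\label{list}
Consider any one of the following properties of groups: amenable, elementary amenable, torsion-free and amenable, locally solvable, locally finite, locally a finite $p$-group, left-orderable, locally indicable. Every group $K$ with this property embeds in an infinite strongly bounded group with the same property. If $|K|\leq\aleph_1$, the larger group can be taken to have cardinality $\aleph_1$.
\end{corollary}

Indeed, each of these properties is that of being locally $\C$ for some extension class $\C$. Taking $\C$ to be the class of all groups recovers \cite[Theorem A]{CS}, with $|K|<\lambda$ relaxed to $|K|\leq\lambda$ and without small cancellation. For locally finite groups, embeddings of this kind into groups which are not unions of short chains of proper subgroups were obtained by Shelah \cite{Sh2}. We believe that locally indicable examples are also known, and claim no novelty for their existence. To our knowledge no infinite strongly bounded group was known to be locally solvable, or to be both torsion-free and amenable.

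Nilpotent groups do not form an extension class, but a linear version of the construction applies to them.

\begin{bigtheorem}\label{nilpotent}
Let $\lambda$ be admissible. There is a strongly bounded group of cardinality $\lambda$ which is torsion-free and locally nilpotent. It can be chosen to contain any given torsion-free nilpotent group of cardinality at most $\lambda$.
\end{bigtheorem}

Such a group is amenable and bi-orderable. It has property FH, although each of its nontrivial finitely generated subgroups maps onto $\Z$. The groups in both theorems are bounded in a uniform way: if one of them is written as an increasing union of symmetric sets $Z_m\ni 1$, $m\in\omega$, then it equals $Z_m^{32}$ for some $m$.

One cannot come much closer to nilpotency. Recall that a \emph{Fitting group} is a group in which every element has nilpotent normal closure. A group has \emph{cofinality $\omega$} if it is the union of a strictly increasing sequence of subgroups indexed by $\omega$. Neither a group of cofinality $\omega$ nor an infinite finitely generated group is strongly bounded \cite[Proposition 2.4]{dC}.

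\begin{bigtheorem}\label{Fitting}
A Fitting group which is not finitely generated has cofinality $\omega$. In particular no infinite Fitting group is strongly bounded.
\end{bigtheorem}

The $3$-Engel groups are Fitting groups \cite{KK}, and they need not be solvable \cite{BM}. Thus there is a nonsolvable variety of groups with no infinite strongly bounded member. We do not know whether an infinite strongly bounded locally finite $p$-group can have finite exponent.

For solvable groups one might expect the conclusion of Theorem \ref{Fitting} as well. De Cornulier \cite[Remark 2.10]{dC} recorded as unknown whether there is an uncountable solvable group whose cofinality is not $\omega$. There are many.

\begin{bigtheorem}\label{solvable}
Let $P$ be a solvable group of derived length $d$, of any cardinality.
\begin{enumerate}[(a)]
\item $P$ embeds in a solvable group of derived length at most $d+2$ whose cofinality is not $\omega$.
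\item $P$ embeds in a solvable group of derived length at most $d+3$ which has property FA.
\end{enumerate}
Both bounds are optimal when $P$ is an uncountable abelian group: a metabelian group whose cofinality is not $\omega$ is finitely generated, and so is a solvable group of derived length at most $3$ with property FA.
\end{bigtheorem}

The plan of expressing a strong coloring by a group word is taken from \cite{CS}, as is the division into cases according to the cardinal. What is new in Theorems \ref{local} and \ref{nilpotent} is the way in which the coloring is expressed. For Theorem \ref{local} we twist a restricted wreath product by an almost invariant function, so that an arbitrary function of two variables appears among the commutators. This uses P.~Hall's wreath powers \cite{H2}, and it isolates one coordinate by a commutator in the manner of B.~H.~and H.~Neumann \cite{NN}. The diagonal argument in Theorem \ref{solvable} is of the kind used in \cite{KT, B}; for related phenomena in module theory see \cite{EGT}.

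Sections \ref{seclocal}, \ref{secnilpotent}, \ref{secFitting} and \ref{secsolvable} contain the proofs of Theorems \ref{local}, \ref{nilpotent}, \ref{Fitting} and \ref{solvable} respectively.

\section{Proof of Theorem \ref{local}}\label{seclocal}

We first reduce the theorem to the problem of expressing an arbitrary function of two variables by words of bounded length. Then we solve that problem inside an extension class.

Throughout, $[a,b]=aba^{-1}b^{-1}$. If $P$ is a group and $Y$ is a set, then $P^Y$ is the group of all functions $Y\rightarrow P$ and $P^{(Y)}$ is the subgroup of finitely supported functions. If a group $\Gamma$ acts on $Y$, we form $P^Y\rtimes\Gamma$ with $\gamma\phi\gamma^{-1}=\phi\circ\gamma^{-1}$.

\begin{definition}
Let $N$ be a positive integer. A subset $S$ of a group $G$ is \emph{$N$-bounded in $G$} if, whenever $G=\bigcup_{m\in\omega}Z_m$ with $Z_0\subseteq Z_1\subseteq\cdots$, there is an $m$ such that every element of $S$ is a product of at most $N$ elements of $Z_m\cup Z_m^{-1}$.
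\end{definition}

\begin{lemma}\label{basic}
Let $G$ be a group.
\begin{enumerate}[(a)]
\item A set which is $N$-bounded in a subgroup of $G$ is $N$-bounded in $G$.
\item If $\{S_\xi\}_{\xi<\delta}$ is an increasing sequence of sets which are $N$-bounded in $G$, and $\cof(\delta)>\omega$, then $\bigcup_{\xi<\delta}S_\xi$ is $N$-bounded in $G$.
\item If $G$ is $N$-bounded in itself, then $G$ is strongly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), intersect the sets $Z_m$ with the subgroup. For (b), fix $\{Z_m\}_{m\in\omega}$ and let $m_\xi$ be the least index which works for $S_\xi$. The function $\xi\mapsto m_\xi$ is nondecreasing, and it is bounded because $\cof(\delta)>\omega$. For (c), let $G$ act isometrically on a metric space with base point $o$, and put $Z_m=\{g\in G\mid d(o,go)\leq m\}$. For a suitable $m$ the orbit of $o$ lies within distance $Nm$ of $o$.
\end{proof}

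The relation $\kappa\nrightarrow[\kappa]^2_\kappa$ asserts that some function $c:[\kappa]^2\rightarrow\kappa$ maps $[A]^2$ onto $\kappa$ for every $A\subseteq\kappa$ of cardinality $\kappa$. Our only set theoretic input is the following result of Todor\v{c}evi\'c and Shelah (see \cite{To} and the references in \cite[Section 2]{CS}).

\begin{lemma}\label{coloring}
Let $\kappa=\mu^+$, where $\mu$ is either an infinite regular cardinal, or a singular cardinal which is not a limit of weakly inaccessible cardinals. Then $\kappa\nrightarrow[\kappa]^2_\kappa$.
\end{lemma}

In the next definition and proposition, $\K$ is either a class of groups or a class of locally nilpotent associative algebras. The second case is needed in Section \ref{secnilpotent}. In that case an algebra $R$ is also regarded as the group $1+R$, and extensions and chains are those of algebras.

\begin{definition}
The class $\K$ has \emph{coding of length $N$} if the following holds for every $P\in\K$, every infinite cardinal $\kappa$ and every function $F:\kappa\times\kappa\rightarrow P$. There are $P'\in\K$ containing $P$, with $|P'|\leq|P|+\kappa$, and finite sets $L_\alpha\subseteq P'$ for $\alpha<\kappa$, such that each $F(\alpha,\beta)$ is a product of at most $N$ elements of $L_\alpha\cup L_\beta$ and their inverses.
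\end{definition}

\begin{proposition}\label{reduction}
Suppose that $\K$ is closed under unions of chains and has coding of length $N$. If $K\in\K$ has admissible cardinality $\lambda$, then $K$ is contained in some $G\in\K$ of cardinality $\lambda$ which is $N$-bounded in itself.
\end{proposition}

\begin{proof}
Call an infinite cardinal $\kappa$ \emph{good} if, for every $P\in\K$ and every nonempty $S\subseteq P$ with $|S|\leq\kappa$, there is $P'\in\K$ containing $P$ such that $|P'|\leq|P|+\kappa$ and $S$ is $N$-bounded in $P'$. We claim that every admissible $\kappa$ is good. By Lemma \ref{coloring} the following cases cover all possibilities. In each case fix $P$ and write $S=\{s_\alpha\mid\alpha<\kappa\}$, allowing repetitions.

\textbf{Case I: $\kappa$ is a successor cardinal and $\kappa\nrightarrow[\kappa]^2_\kappa$.} Let $c$ witness this relation. Put $F(\alpha,\beta)=s_{c(\{\alpha,\beta\})}$ for $\alpha\neq\beta$, and $F(\alpha,\alpha)=1$. Take $P'$ and $L_\alpha$ as in the definition of coding. Suppose that $P'$ is the increasing union of sets $Z_m$. Then $\kappa$ is the union of the sets $A_m=\{\alpha\mid L_\alpha\subseteq Z_m\}$, so some $A_m$ has cardinality $\kappa$. Every element of $S$ is $F(\alpha,\beta)$ for some $\alpha,\beta\in A_m$, and is therefore a product of at most $N$ elements of $Z_m\cup Z_m^{-1}$.

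\textbf{Case II: $\kappa$ is a limit cardinal and $\cof(\kappa)>\omega$.} Let $\{\kappa_\xi\}_{\xi<\cof(\kappa)}$ be an increasing sequence of infinite cardinals below $\kappa$ with supremum $\kappa$, and let $S_\xi=\{s_\alpha\mid\alpha<\kappa_\xi\}$. Each $\kappa_\xi^{++}$ is good by Case I. So we can build a chain $\{P_\xi\}_{\xi\leq\cof(\kappa)}$ in $\K$, starting with $P_0=P$ and taking unions at limits, such that $|P_\xi|\leq|P|+\kappa$ and $S_\xi$ is $N$-bounded in $P_{\xi+1}$. By Lemma \ref{basic}(a) and (b), $S$ is $N$-bounded in the last term of the chain.

\textbf{Case III: $\kappa=\mu^+$, where $\mu$ is singular and $\cof(\mu)>\omega$.} The cardinal $\mu$ is good by Case II. Repeat the argument of that case with a chain of length $\kappa$ and the sets $S_\xi=\{s_\alpha\mid\alpha\leq\xi\}$, which have cardinality at most $\mu$.

This proves the claim. Since $\lambda$ is good, there is a chain $\{G_\xi\}_{\xi<\omega_1}$ of members of $\K$ of cardinality $\lambda$, with $G_0=K$, such that $G_\xi$ is $N$-bounded in $G_{\xi+1}$ for each $\xi$. Its union $G$ is $N$-bounded in itself, again by Lemma \ref{basic}.
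\end{proof}

For the rest of the section fix an extension class $\C$. It contains a nontrivial cyclic group $C$, which we write additively, with generator $1$.

\begin{lemma}\label{commutators}
Every locally $\C$ group $P$ embeds in a locally $\C$ group $P^*$, with $|P^*|\leq|P|+\aleph_0$, in which each element of $P$ is a commutator.
\end{lemma}

\begin{proof}
Suppose first that $\Z\in\C$. Let $D\leq P^{\Z}$ consist of the functions which are trivial at all sufficiently negative arguments and constant at all sufficiently large ones. Let $P^*=D\rtimes\langle t\rangle$, where $t$ is the translation $n\mapsto n+1$, and identify $P$ with the functions supported at $0$. If $\phi(n)=g$ for $n\geq0$ and $\phi(n)=1$ for $n<0$, then $[\phi,t]=g$. A finite subset of $P^*$ lies in $P_0^*$ for some finitely generated $P_0\leq P$. The group $P_0^*$ has a normal series with factors $P_0^{(\Z)}$, $P_0$ and $\Z$, so it belongs to $\C$.

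Now suppose that $\Z\notin\C$, so that $P$ is periodic. Let $A=\bigoplus_n\Z/n\Z$, where $n$ ranges over the orders of elements of $P$. Each summand lies in $\C$. Let $D\leq P^A$ consist of the functions which depend on only finitely many coordinates. Let $P^*=D\rtimes A$, with $A$ acting by translation, and identify $P$ with the constant functions. If $g$ has order $n$, define $\phi(a)=g^{a_n}$ and let $t$ be the standard generator of the summand $\Z/n\Z$. Then $[\phi,t]=g$. A finite subset of $P^*$ lies in a copy of $P_0^{A_0}\rtimes A_0$, where $P_0\leq P$ is finitely generated and $A_0$ is a sum of finitely many of the summands. This group belongs to $\C$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{twist}
Let $P$ be locally $\C$, let $\kappa$ be infinite, and let $a,b:\kappa\times\kappa\rightarrow P$ be arbitrary functions. There are a locally $\C$ group $P'\geq P$, with $|P'|\leq|P|+\kappa$, and elements $x_\alpha,y_\alpha,x'_\alpha,y'_\alpha\in P'$ for $\alpha<\kappa$, such that
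$$[[x_\alpha,y_\beta],[x'_\alpha,y'_\beta]]=[a(\alpha,\beta),b(\alpha,\beta)]\qquad\text{for all }\alpha,\beta<\kappa.$$
\end{lemma}

\begin{proof}
Order $I=\kappa\times\{0,1\}$ linearly in any way. Let $V=C^{(I)}$, and let $e_i\in V$ have value $1$ at $i$ and $0$ elsewhere. Define a permutation $t_i$ of $V$ by
$$t_i(v)=\begin{cases}v+e_i&\text{if }v(k)=0\text{ for all }k>i,\\ v&\text{otherwise.}\end{cases}$$
The group $T$ generated by the $t_i$ is Hall's wreath power of $C$.

For each finite $I_0\subseteq I$ the group $T_0=\langle t_i\mid i\in I_0\rangle$ lies in $\C$. To see this, let $k=\max I_0$ and let $T_1$ be generated by the other $t_i$. Then $T_1$ is supported on the set $D=\{v\mid v(l)=0\text{ for all }l\geq k\}$. The powers of $t_k$ carry $D$ to the pairwise disjoint sets $D+ce_k$, $c\in C$. So $T_0$ is the restricted wreath product of $T_1$ by $C$, and induction on $|I_0|$ applies.

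For $v\neq0$ let $\low(v)$ be the least $i$ with $v(i)\neq0$, and put $\low(0)=\infty$. We have
\begin{equation}\label{almost}
\low(t_i^{-1}v)=\low(v)\qquad\text{unless }v\in\{0,e_i\}.
\end{equation}
Indeed, $t_i$ fixes $v$ if $v$ has a nonzero coordinate above $i$, and it does not affect $\low(v)$ if $v$ has a nonzero coordinate below $i$. In the remaining case $v=ce_i$ and $t_i^{-1}v=(c-1)e_i$.

Define $f:(I\cup\{\infty\})^2\rightarrow P$ by
$$f((\alpha,0),(\beta,0))=a(\alpha,\beta),\qquad f((\alpha,1),(\beta,1))=b(\alpha,\beta),$$
with all other values equal to $1$. We work in
$$W=P^{V\times V}\rtimes(T\times T),$$
and identify $P$ with the functions supported at $(0,0)$. Let $h\in P^{V\times V}$ be given by $h(u,v)=f(\low(u),\low(v))^{-1}$. For $i,j\in I$ put
$$x_i=(t_i,1),\qquad z_j=(1,t_j),\qquad y_j=hz_jh^{-1}.$$
Let $P'$ be generated by $P$ and all the $x_i$ and $y_j$. Clearly $|P'|\leq|P|+\kappa$.

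We compute $[x_i,y_j]$. We have $y_j=\delta_jz_j$, where
$$\delta_j(u,v)=h(u,v)\,h(u,t_j^{-1}v)^{-1}.$$
Since $x_i$ commutes with $z_j$, the commutator $[x_i,y_j]$ is the function $(x_i\delta_jx_i^{-1})\delta_j^{-1}$. Thus
\begin{equation}\label{curvature}
[x_i,y_j](u,v)=\delta_j(t_i^{-1}u,v)\,\delta_j(u,v)^{-1}.
\end{equation}
By (\ref{almost}), $\delta_j(u,v)=1$ unless $v\in\{0,e_j\}$. Also $\delta_j(u,v)$ depends on $u$ only through $\low(u)$, so by (\ref{almost}) again the right side of (\ref{curvature}) is $1$ unless $u\in\{0,e_i\}$. Finally $\delta_j(0,0)=1$ and $\delta_j(-e_i,0)=h(-e_i,-e_j)^{-1}=f(i,j)$. Therefore $[x_i,y_j]$ is supported in $\{0,e_i\}\times\{0,e_j\}$, and its value at $(0,0)$ is $f(i,j)$.

Write $x_\alpha,y_\alpha$ for $x_{(\alpha,0)},y_{(\alpha,0)}$, and $x'_\alpha,y'_\alpha$ for $x_{(\alpha,1)},y_{(\alpha,1)}$. The supports of $[x_\alpha,y_\beta]$ and $[x'_\alpha,y'_\beta]$ can meet only at $(0,0)$, where the values are $a(\alpha,\beta)$ and $b(\alpha,\beta)$. This gives the required identity.

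It remains to show that $P'$ is locally $\C$. A finite subset of $P'$ lies in a group $\langle P_0,x_i,y_i\mid i\in I_0\rangle$, where $I_0\subseteq I$ is finite and $P_0\leq P$ is finitely generated. We may assume that $P_0$ contains $f(I_0\times I_0)$. Let $V_0$ be the set of $v\in V$ supported in $I_0$, and let $T_0$ be as above. Put
$$B_0=P_0^{(V_0\times V_0)},\qquad X_0=T_0\times1,\qquad Y_0=h(1\times T_0)h^{-1}.$$
It suffices to show that $H=\langle B_0,X_0,Y_0\rangle$ lies in $\C$. The set $V_0$ is invariant under $T_0$, and $h$ maps $V_0\times V_0$ into $P_0$. So $B_0$ is normalized by $T_0\times T_0$ and by $h$, and hence is normal in $H$. By (\ref{curvature}) and the description of the support, $[x_i,y_j]\in B_0$ for $i,j\in I_0$. Thus $X_0$ and $Y_0$ commute modulo $B_0$, and $H=B_0X_0Y_0$. It follows that the projection $W\rightarrow T\times T$ maps $H$ onto $T_0\times T_0$ with kernel $B_0$. So $H$ is an extension of a restricted direct power of $P_0$ by $T_0\times T_0$, and $H\in\C$.
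\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The class $\K$ of locally $\C$ groups is closed under unions of chains. Given $P\in\K$ and $F:\kappa\times\kappa\rightarrow P$, use Lemma \ref{commutators} to write $F(\alpha,\beta)=[a(\alpha,\beta),b(\alpha,\beta)]$ in $P^*$, and then apply Lemma \ref{twist} to $P^*$. The sets $L_\alpha=\{x_\alpha,y_\alpha,x'_\alpha,y'_\alpha\}$ show that $\K$ has coding of length $16$. Now apply Proposition \ref{reduction} to $K\times C^{(\lambda)}$, which is locally $\C$ and has cardinality $\lambda$. The resulting group is strongly bounded by Lemma \ref{basic}(c).
\end{proof}

\section{Proof of Theorem \ref{nilpotent}}\label{secnilpotent}

In this section an \emph{algebra} is an associative $\Q$-algebra, not required to have an identity. It is \emph{locally nilpotent} if for each finite subset there is an $n$ such that every product of $n$ elements of the subset is zero. If $R$ is locally nilpotent, then $1+R$ is a locally nilpotent group. It is torsion-free, since for $n\geq1$ the element $(1+r)^n-1$ is $r$ times a unit of $\Q\oplus R$.

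We shall show that the class of locally nilpotent algebras has coding of length $32$. The first step factors each element of $1+R$ into elementary block matrices, and the second step expresses those matrices as commutators. A linear map between two summands of a direct sum is always extended by zero to an endomorphism of the whole sum.

\begin{lemma}\label{factor}
Let $R$ be a locally nilpotent algebra. There are a vector space $E_+\oplus E_-$, a locally nilpotent algebra $R_1\supseteq R$ of endomorphisms of this space with $|R_1|\leq|R|+\aleph_0$, and signs $\epsilon_1,\ldots,\epsilon_8$ with the following property. For every $r\in R$ we can write
$$1+r=(1+z_1)\cdots(1+z_8),$$
where each $z_k\in R_1$ is a map from $E_{\epsilon_k}$ to $E_{-\epsilon_k}$.
\end{lemma}

\begin{proof}
Let $R$ act faithfully on $E=\Q\oplus R$ by left multiplication. For $r\in R$ put $E_{r,0}=E$, and for $k\geq1$ let $E_{r,k}$ be a new copy of the subspace $r^kE$. Let $E_+$ be the direct sum of $E$ and all $E_{r,k}$ with $k\geq2$ even. Let $E_-$ be the direct sum of all $E_{r,k}$ with $k$ odd. The algebra $R$ acts on the summand $E$ and is zero on the other summands. For $k\geq0$ let
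$$b_{r,k}:E_{r,k+1}\rightarrow E_{r,k},\qquad c_{r,k}:E_{r,k}\rightarrow E_{r,k+1}$$
be the maps given by inclusion and by multiplication by $r$, respectively. For fixed $r$ all but finitely many of them are zero. Let $R_1$ be generated by $R$ and all these maps.

We check that $R_1$ is locally nilpotent. Let $\Phi\subseteq R$ be finite, and suppose that every product of $n$ elements of $\Phi$ is zero. Consider a monomial in the elements of $\Phi$ and the maps $b_{r,k},c_{r,k}$ with $r\in\Phi$. Each letter is a map between two summands. When these are identified with subspaces of $E$, the letter acts as an inclusion if it is some $b_{r,k}$, and otherwise acts as an element of $\Phi$. So the monomial is zero if it has $n$ letters of the second kind. It is also zero if it has $n$ consecutive letters of the first kind, because each of them lowers the index $k$, and $E_{r,k}=0$ for $k\geq n$. Hence every monomial of length $n^2$ is zero.

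If $b,c\in R_1$ are maps between $E_+$ and $E_-$ in opposite directions, then a multiplication of $2\times2$ block matrices gives Whitehead's identity
\begin{equation}\label{Whitehead}
(1+bc)(1+cb)^{-1}=\bigl(1-c(1+bc)^{-1}\bigr)(1+b)(1+c)\bigl(1-(1+bc)^{-1}b\bigr).
\end{equation}
The elements $c(1+bc)^{-1}$ and $(1+bc)^{-1}b$ belong to $R_1$, since $bc$ is nilpotent. They have the same directions as $c$ and $b$, respectively.

Fix $r\in R$ and put
$$b=\sum_{k\text{ even}}b_{r,k},\qquad c=\sum_{k\text{ even}}c_{r,k},\qquad b'=\sum_{k\text{ odd}}b_{r,k},\qquad c'=\sum_{k\text{ odd}}c_{r,k}.$$
Here $b$ and $c'$ map $E_-$ to $E_+$, while $c$ and $b'$ map $E_+$ to $E_-$. Each of the products $bc$, $cb$, $b'c'$, $c'b'$ acts as $r$ on certain summands $E_{r,k}$ and as zero on all other summands. For $bc$ these are the summands with $k$ even, for $c'b'$ those with $k\geq2$ even, and for both $cb$ and $b'c'$ those with $k$ odd. Consequently
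$$(1+bc)(1+cb)^{-1}\cdot(1+b'c')(1+c'b')^{-1}=(1+bc)(1+c'b')^{-1}=1+r.$$
Applying (\ref{Whitehead}) twice gives eight factors, whose directions do not depend on $r$.
\end{proof}

\begin{lemma}\label{algebracoding}
The class of locally nilpotent algebras has coding of length $32$.
\end{lemma}

\begin{proof}
Let $R$ be locally nilpotent and let $F:\kappa\times\kappa\rightarrow1+R$. With the notation of Lemma \ref{factor}, write
$$F(\alpha,\beta)=(1+z_1(\alpha,\beta))\cdots(1+z_8(\alpha,\beta)).$$
For $1\leq k\leq8$ let $M_k$ be a direct sum of copies of $E_{\epsilon_k}$ indexed by $\kappa$. Put $M=M_1\oplus\cdots\oplus M_8$, and work in the endomorphism algebra of $E_+\oplus E_-\oplus M$. Let $q_{k,\beta}:E_{\epsilon_k}\rightarrow M_k$ be the inclusion of the copy with index $\beta$. Let $p_{k,\alpha}:M_k\rightarrow E_{-\epsilon_k}$ act as $z_k(\alpha,\beta)$ on the copy with index $\beta$, for every $\beta$. Let $R'$ be generated by $R_1$ and all these maps. Then $|R'|\leq|R|+\kappa$.

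For $p=p_{k,\alpha}$ and $q=q_{k,\beta}$ we have $pq=z_k(\alpha,\beta)$ and $p^2=q^2=qp=0$. Therefore
$$[1+p_{k,\alpha},1+q_{k,\beta}]=1+z_k(\alpha,\beta).$$
So the sets $L_\alpha=\{1+p_{k,\alpha},\,1+q_{k,\alpha}\mid1\leq k\leq8\}$ express $F$ by words of length $32$.

To see that $R'$ is locally nilpotent, fix finitely many elements of $R_1$ and finitely many of the maps $p_{k,\alpha}$ and $q_{k,\beta}$. Consider a nonzero monomial of length $\ell$ in them. The letters $p$ vanish on $E_+\oplus E_-$ and are the only letters which can be nonzero on $M$. The letters $q$ have image in $M$, and all other letters have image in $E_+\oplus E_-$. Hence every $p$, unless it is the last letter, is immediately followed by a $q$. Likewise every $q$, unless it is the first letter, is immediately preceded by a $p$. Each product $pq$ is zero or one of finitely many elements $z_k(\alpha,\beta)$. So the monomial has a factor which is a product of at least $(\ell-2)/2$ elements of a fixed finite subset of $R_1$. This bounds $\ell$.
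\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
Let $K$ be torsion-free nilpotent of class at most $n$, with $|K|\leq\lambda$, and let $\Delta$ be the augmentation ideal of $\Q K$. By the theorem of Jennings and Hall on dimension subgroups in characteristic zero \cite[Chapter 11]{Pa}, the natural map $K\rightarrow1+\Delta/\Delta^{n+1}$ is injective. Let $R_0$ be the direct product of $\Delta/\Delta^{n+1}$ and an algebra of dimension $\lambda$ with zero multiplication. By Lemma \ref{algebracoding} and Proposition \ref{reduction}, $R_0$ lies in a locally nilpotent algebra $R$ of cardinality $\lambda$ such that $1+R$ is $32$-bounded in itself. The group $1+R$ is as required.
\end{proof}

\section{Proof of Theorem \ref{Fitting}}\label{secFitting}

The property of not having cofinality $\omega$ passes to quotients. We begin with a lemma which will also be used in Section \ref{secsolvable}. Its module theoretic content is due to Rentschler \cite{Re}.

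\begin{lemma}\label{Noetherian}
Let $A$ be an abelian normal subgroup of $G$ with $G/A$ polycyclic. If $G$ does not have cofinality $\omega$, then $G$ is finitely generated.
\end{lemma}

\begin{proof}
The group $G/A$ is finitely presented, and the ring $\Lambda=\Z[G/A]$ is Noetherian \cite{H1}. Choose a finitely generated $H\leq G$ with $AH=G$. Then $H\cap A$ is a $\Lambda$-submodule of $A$. Let $M=A/(H\cap A)$. If $M$ is a finitely generated module, then $G$ is finitely generated.

Otherwise choose submodules $M_0\subsetneq M_1\subsetneq\cdots$ of $M$, with union $M_\infty$. Embed $M_\infty/M_n$ in an injective module $J_n$. Each element of $M_\infty$ lies in almost all $M_n$, so the quotient maps define a homomorphism $M_\infty\rightarrow\bigoplus_nJ_n$. Over a Noetherian ring a direct sum of injective modules is injective, so this homomorphism extends to $M$. Let $A_k\leq A$ be the preimage of $\bigoplus_{n<k}J_n$. The $A_k$ are increasing submodules which contain $H\cap A$ and have union $A$. They are proper, because an element of $M_{k+1}\setminus M_k$ has nonzero component in $J_k$. Since $A_kH\cap A=A_k$, the groups $A_kH$ form an increasing sequence of proper subgroups with union $G$. This is a contradiction.
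\end{proof}

\begin{lemma}\label{centerless}
A nontrivial Fitting group $G$ with trivial center has cofinality $\omega$.
\end{lemma}

\begin{proof}
Choose $a_0\neq1$, and recursively choose $g_n$ so that $a_{n+1}=[a_n,g_n]\neq1$. By Zorn's lemma there is a normal subgroup $J$ which is maximal subject to containing no $a_n$. We pass to the Fitting group $\overline{G}=G/J$, keeping the same names for the elements. Let $A_n$ be the normal closure of $a_n$ in $\overline{G}$. Then $A_0\geq A_1\geq\cdots$, and by the choice of $J$ every nontrivial normal subgroup of $\overline{G}$ contains some $A_n$.

Let $1\neq x\in\overline{G}$. The normal closure of $x$ is nilpotent, so its center is a nontrivial normal subgroup of $\overline{G}$. This center contains some $A_n$, and therefore $x$ centralizes $A_n$. Thus $\overline{G}$ is the increasing union of the centralizers of the $A_n$. These are proper subgroups, because $[a_n,g_n]\neq1$ in $\overline{G}$. So $\overline{G}$, and hence $G$, has cofinality $\omega$.
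\end{proof}

\begin{proof}[Proof of Theorem \ref{Fitting}]
Let $G$ be a Fitting group whose cofinality is not $\omega$. By Lemma \ref{Noetherian} there is a finite set $\Phi$ which generates $G$ modulo $[G,G]$. The normal closure $H$ of $\Phi$ is a product of finitely many nilpotent normal subgroups, so it is nilpotent by Fitting's theorem. The quotient $G/H$ is perfect. If it were nontrivial, then its quotient by its center would be nontrivial, and would have trivial center by Gr\"un's lemma. This would contradict Lemma \ref{centerless}. So $G=H$ is nilpotent, and is therefore generated by $\Phi$.
\end{proof}

\section{Proof of Theorem \ref{solvable}}\label{secsolvable}

The embeddings are into unrestricted wreath products. We construct a finitely generated metabelian permutation group with infinitely many disjointly supported elements, each of which moves a periodic part of the underlying set.

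Let $X=\Z\times\Z$. For $\phi:\Z\rightarrow\Z$ define a permutation of $X$ by $\widehat{\phi}(x,y)=(x,y+\phi(x))$. Let $\sigma(x,y)=(x+1,y)$. Define $\tau:\Z\rightarrow\{0,1\}$ by letting $\tau(x)=1$ exactly when $x\neq0$ and the $2$-adic valuation of $x$ is odd. Put
$$Q=\langle\sigma,\widehat{\tau}\rangle.$$
The permutations $\widehat{\phi}$ commute with one another, and conjugation by $\sigma$ translates $\phi$. So $Q$ is metabelian, and for each $n\geq1$ it contains $\widehat{\phi}_n$, where
$$\phi_n(x)=\tau(x+2^{n-1})-\tau(x-2^{n-1}).$$
Let
$$A_n=2^{n-1}+2^n\Z,\qquad B_n=3\cdot2^{n-1}+2^{n+2}\Z.$$
Then $B_n\subseteq A_n$, and the $A_n$ are pairwise disjoint. If $x\notin A_n$, then $x-2^{n-1}$ and $x+2^{n-1}$ are congruent and nonzero modulo $2^n$, so they have the same valuation. If $x\in B_n$, their valuations are $n$ and $n+1$. Therefore
\begin{equation}\label{supports}
\phi_n(x)=0\ \text{ for }x\notin A_n,\qquad\phi_n(x)=\pm1\ \text{ for }x\in B_n.
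\end{equation}

\begin{lemma}\label{diagonal}
Let $P$ be any group and let $\Gamma$ be a finitely generated group acting on a set $Y\supseteq X$. Suppose that every element of $Q$ is the restriction to $X$ of an element of $\Gamma$, and that finitely many $\Gamma$-translates of $X$ partition $Y$. Then $G=P^Y\rtimes\Gamma$ does not have cofinality $\omega$, and $G$ is the normal closure of $\Gamma$.
\end{lemma}

\begin{proof}
Identify $P^X$ with the functions supported on $X$, so that $G=\langle P^X,\Gamma\rangle$. Let $s,s_n\in\Gamma$ restrict to $\sigma,\widehat{\phi}_n$ on $X$. For $c\in P^X$ we have
$$[s,c](x,y)=c(x-1,y)\,c(x,y)^{-1}.$$
Solving recursively along each row, we see that every element of $P^X$ has the form $[s,c]$. So $G$ is the normal closure of $\Gamma$.

Suppose that $G$ is the union of proper subgroups $G_1\leq G_2\leq\cdots$. We may assume that $\Gamma\leq G_1$. Let $D_n$ be the group of functions supported on $B_n\times\Z$. The group $P^X$ is the product of $2^{n+2}$ conjugates of $D_n$ by powers of $s$. Since $G_n\neq G$, we can therefore choose $d_n\in D_n\setminus G_n$.

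For $c\in P^X$ we have
$$[s_n,c](x,y)=c(x,y-\phi_n(x))\,c(x,y)^{-1}.$$
As $\phi_n=\pm1$ on $B_n$, recursion along each column produces $c_n\in D_n$ with $[s_n,c_n]=d_n$. Let $c\in P^X$ agree with $c_n$ on $A_n\times\Z$ for every $n$, and be trivial elsewhere. By (\ref{supports}), $[s_n,c]$ depends only on the restriction of $c$ to $A_n\times\Z$. Hence $[s_n,c]=d_n$ for all $n$. But $c\in G_n$ for some $n$, and then $d_n\in G_n$. This is a contradiction.
\end{proof}

We use Serre's criterion \cite[I.6.1]{Se}: a group has property FA if and only if it is not a nontrivial amalgamated free product, does not map onto $\Z$, and does not have cofinality $\omega$. A nontrivial amalgamated free product either contains a nonabelian free group or maps onto the infinite dihedral group $D_\infty$. Since $\Z\leq D_\infty$, a solvable group has property FA provided that its cofinality is not $\omega$ and it has no nontrivial homomorphism to $D_\infty$.

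\begin{proof}[Proof of Theorem \ref{solvable}]
For (a), take $P^X\rtimes Q$. It contains $P$ and has derived length at most $d+2$. Its cofinality is not $\omega$, by Lemma \ref{diagonal} with $Y=X$ and $\Gamma=Q$.

For (b), let $Q\wr(\Z/3\Z)$ act on $Y=X\times\Z/3\Z$, and identify $X$ with $X\times\{0\}$. Let $\rho$ be the element of order $3$ which permutes the three copies of $X$ cyclically. For $q\in Q$ let $q_0$ act as $q$ on $X$ and trivially on the other two copies. Let $\Gamma$ be generated by $\rho$ and its two conjugates $q_0\rho q_0^{-1}$ with $q\in\{\sigma,\widehat{\tau}\}$. The element $q_0\rho q_0^{-1}\rho^{-1}$ restricts to $q$ on $X$, so Lemma \ref{diagonal} applies to $G=P^Y\rtimes\Gamma$. This group contains $P$ and has derived length at most $d+3$. A homomorphism $G\rightarrow D_\infty$ is trivial on $\Gamma$, because $\Gamma$ is generated by elements of order $3$. It is then trivial on the normal closure of $\Gamma$, which is $G$. So $G$ has property FA.

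It remains to prove the two statements on optimality. Let $G$ be metabelian, with cofinality different from $\omega$. Lemma \ref{Noetherian} shows first that $G/G'$ is finitely generated, and then, with $A=G'$, that $G$ is finitely generated.

Finally, let $G$ be solvable of derived length at most $3$, with property FA. By what we have just proved, $G/G''$ is finitely generated. Since $G$ does not map onto $\Z$, the group $G/G'$ is finite. So $G'/G''$ is a finitely generated abelian group, and $G/G''$ is polycyclic. Lemma \ref{Noetherian}, with $A=G''$, shows that $G$ is finitely generated.
\end{proof}

\end{document}
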